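\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Spec}{\operatorname{Spec}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\F}{\widehat}

\title{The inverse problem for sets of large exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center} Annotation. \end{center}

{\it\small We determine which sequences are dominated by the Fourier coefficients of a set of small density in a finite abelian group. The coefficients of a set of density $\delta$ satisfy Shkredov's additive energy inequalities. We prove the converse: if a sequence $a$ satisfies these inequalities and $t\ge1$, then $c\,a^{1+1/t}$ is dominated, up to a rounding error, by the coefficients of a set of density $\delta^{14t}$. A loss of this shape is unavoidable. The result extends the theorem of de Leeuw, Kahane and Katznelson to sparse sets and characterizes the subsets of large spectra with no independence assumption. It also shows that Ruzsa's niveau sets account for all of them.}

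\section{Introduction.}

Let $G$ be an abelian group of finite order $N\ge2$, for instance $\mathbb Z/N\mathbb Z$, and let $\Gamma$ be its dual group, written additively. Averages and $L^p$ norms on $G$ refer to the uniform probability measure, and $\F f(\gamma)=\E f\overline\gamma$. Logarithms are natural, and $c,C$ are positive absolute constants. For a nonempty set $A\subseteq G$ put $\mu_A=(N/|A|)1_A$ and
\[
 \Spec_\eps(A)=\{\gamma\in\Gamma:\ |\F\mu_A(\gamma)|\ge\eps\}.
\]
If $|A|=\delta N$, this is the set of large exponential sums denoted by $\mathcal R_{\eps\delta}(A)$ in \cite{ShEx}. We ask which sets of characters can lie in $\Spec_\eps(A)$. More generally, we ask how large the whole sequence $|\F\mu_A|$ can be.

Two restrictions are classical. A set is \emph{dissociated} if no nontrivial combination of its elements with coefficients $0,\pm1$ vanishes.

\begin{theorem}[Chang \cite{Chang}]\label{t:Chang}
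If $|A|=\delta N$, then every dissociated subset of $\Spec_\eps(A)$ has at most $C\eps^{-2}\log(1/\delta)$ elements.
\end{theorem}

A \emph{weight} is a function $w:\Gamma\to[0,\infty)$. Put $F_w=\sum_\gamma w(\gamma)\gamma$ and
\[
 T_k(w)=\sum_{\gamma_1+\dots+\gamma_k=\gamma_{k+1}+\dots+\gamma_{2k}}w(\gamma_1)\cdots w(\gamma_{2k})=\|F_w\|_{2k}^{2k}.
\]
We identify sets with their indicators, so $T_k(B)$ is the additive energy of order $k$ of $B$.

\begin{definition}
A function $a:\Gamma\to[0,1]$ is \emph{$\delta$-admissible} if
\begin{equation}\label{adm}
 \sum_\gamma w(\gamma)a(\gamma)\le\big(\delta^{-1}T_k(w)\big)^{1/2k}
\end{equation}
for every weight $w$ and every integer $k\ge1$.
\end{definition}

\begin{theorem}[Shkredov \cite{Sh}]\label{t:Sh}
If $|A|\ge\delta N$, then $|\F\mu_A|$ is $\delta$-admissible. In particular, $T_k(B)\ge\delta\eps^{2k}|B|^{2k}$ for every $B\subseteq\Spec_\eps(A)$.
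\end{theorem}

For the weighted form see Bloom \cite[Lemma 4.1]{Bloom}. This inequality is the input to the structural results on large spectra of Bateman and Katz \cite{BK} and of Bloom \cite{Bloom}. A recent strengthening of Theorem \ref{t:Chang} is given in \cite{CF}.

In the opposite direction, the case of constant density is settled by the following theorem and its version for finite groups; see also Nazarov \cite{Naz}. In that case Parseval's identity is the only restriction.

\begin{theorem}[de Leeuw, Kahane, Katznelson \cite{KKL}]\label{t:KKL}
For every $a\in\ell^2(\mathbb Z)$ there is a continuous function $f$ on the circle with $\|f\|_\infty\le C\|a\|_2$ and $|\F f|\ge|a|$.
\end{theorem}

For small $\delta$ the answer depends on the arithmetic of the frequencies, and the known constructions treat special sets. Bohr sets deal with progressions. Green \cite{Green} adapted the niveau sets of Ruzsa \cite{Ruzsa} to obtain $\Spec_\eps(A)=\{0\}\cup\pm\Lambda$ when $\Lambda$ is strongly independent and $|\Lambda|\le c\eps^{-2}\log(1/\delta)$. Shkredov \cite{ShEx} weakened the independence assumption, treated arbitrary symmetric sets of size at most $1/(2\eps)$, and gave examples in which Theorem \ref{t:Sh} is sharp. He asked what the structure of the larger spectra is.

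Our main result says that the inequalities \eqref{adm} are essentially the only restrictions.

\begin{theorem}\label{t:main}
Let $0<\delta\le1/e$ and $t\ge1$, and let $a$ be $\delta$-admissible. For every positive integer $m\le\delta^{14t}N$ there is a set $A\subseteq G$ with $|A|=m$ such that
\[
 |\F\mu_A(\gamma)|\ \ge\ 2^{-12}\,a(\gamma)\max\{a(\gamma)^{1/t},\delta^{1/2}\}-C\sqrt{\frac{\log N}{m}}
 \qquad\text{for all }\gamma\in\Gamma .
\]
\end{theorem}

The last term comes only from rounding a function to a set. Every $a\ge0$ with $\sum a^2\le1$ is $(1/e)$-admissible, so Theorem \ref{t:main} contains the analogue of Theorem \ref{t:KKL} for sets.

For a single threshold, one value of $k$ suffices, no weights are needed, and only small subsets have to be tested. Call $A$ a \emph{niveau set over $\Lambda$} if there are a nonzero weight $w$ supported on $\Lambda$ and a real number $u$ with
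\[
 \{\Re F_w>u\}\subseteq A\subseteq\{\Re F_w\ge u\}.
\]

\begin{theorem}\label{t:sets}
Let $k\ge1$ be an integer, $0<\theta\le1$, and $\emptyset\ne\Lambda\subseteq\Gamma\setminus\{0\}$. Suppose that
\begin{equation}\label{hered}
 T_k(B)\ge(\theta|B|)^{2k}\qquad\text{for all }B\subseteq\Lambda\text{ with }|B|\le Ck\theta^{-2}.
\end{equation}
Then for every integer $m$ with $C\theta^{-2}\log N\le m\le(c\theta)^{2k}N$ there is a niveau set $A$ over $\Lambda$ such that $|A|=m$ and $\Re\F\mu_A(\gamma)\ge c\theta$ for all $\gamma\in\Lambda$.
\end{theorem}

By Theorem \ref{t:Sh}, the $\eps$-spectrum of a set of density $\delta$ satisfies \eqref{hered} with $\theta=\eps\delta^{1/2k}$. Let $\eps,\delta\le1/e$, let $N$ be large, and take $k=\lceil\log(1/\delta)\rceil$. We find that this spectrum lies in the $c\eps$-spectrum of a niveau set of density $\delta^{C\log(1/\eps)}$. In this sense the examples of Ruzsa, Green and Shkredov are universal.

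The trade-off between the density and the exponent in Theorem \ref{t:main} is best possible, up to multiplying $t$ by a constant.

\begin{theorem}\label{t:sharp}
Let $t\ge1$ and $0<\eps\le e^{-2t}$. Let $N$ be large in terms of $t$ and $\eps$, and put $\delta=N^{-1/(2t+1)}$. There is a nonempty set $\Lambda\subseteq\Gamma$ such that $\eps1_\Lambda$ is $\delta$-admissible, while every $A\subseteq G$ with $|A|\ge\delta^tN$ satisfies
\[
 \min_{\gamma\in\Lambda}|\F\mu_A(\gamma)|\le C\eps^{1+1/(2t)}\sqrt{\log(1/\eps)} .
\]
\end{theorem}

Here is the plan. In Section \ref{s:maj} we construct majorants that are at once nonnegative, bounded and positive definite. The closest precedent is the dual majorant property of Hardy and Littlewood \cite{HL}; see Fournier and Vrecko \cite{FV}. It gives positive definite majorants in $L^{2k/(2k-1)}$, with no control of their sign or supremum, and so it does not produce sets. Theorems \ref{t:main}, \ref{t:sets} and \ref{t:sharp} are proved in Sections \ref{s:main}, \ref{s:sets} and \ref{s:sharp}. Section \ref{s:app} contains applications: a converse to Chang's theorem, a Helly-type theorem, stability of large spectra under Freiman homomorphisms and sums, and amplification of the threshold.

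Our results describe the sets \emph{contained} in a large spectrum. We do not decide which sets are exactly equal to one. Nor do we find a criterion that loses only constant factors in both $\eps$ and $\log(1/\delta)$. By Theorem \ref{t:sharp}, such a criterion would have to go beyond \eqref{adm}.

\section{Bounded positive definite majorants.}\label{s:maj}

A \emph{density} is a function $f\ge0$ on $G$ with $\E f=1$. A function is \emph{positive definite} if $\F f\ge0$. Sums and products of positive definite functions are positive definite.

We shall use two elementary properties of $T_k$. First, $T_k(w)$ is increasing in $w$. Second, if $\sum w=1$ and $w$ is supported on at most $M$ points, then
\begin{equation}\label{diag}
 T_k(w)\ge\binom{M+k-1}{k}^{-1}\ge\Big(\frac{k}{e(M+k)}\Big)^k .
\end{equation}
Indeed, $T_k(w)$ is the collision probability of a sum of $k$ independent samples from $w$, and this sum takes at most $\binom{M+k-1}{k}$ values.

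We recall the standard proof of Theorem \ref{t:Sh}, in a form needed later.

\begin{lemma}\label{l:nec}
Let $f_Z$ be a density depending on a random variable $Z$, with $\E_Z\|f_Z\|_\infty\le1/\delta$. Then $a=\E_Z|\F f_Z|$ is $\delta$-admissible.
\end{lemma}

\begin{proof}
Fix a density $f$ and a weight $w$. For suitable unimodular $\sigma_\gamma$, the function $P=\sum\sigma_\gamma w(\gamma)\gamma$ satisfies
\[
 \sum w|\F f|=\E fP\le(\E f|P|^{2k})^{1/2k}\le\big(\|f\|_\infty T_k(w)\big)^{1/2k}.
\]
The last step follows by expanding $\|P\|_{2k}^{2k}$. Now take $f=f_Z$, average over $Z$ and apply Jensen's inequality.
\end{proof}

The next lemma converts a large moment into a bounded test function. It uses no truncation, which would destroy positive definiteness.

\begin{lemma}\label{l:test}
Let $F\ne0$ be real and positive definite, and let $k\ge1$. There is a positive definite density $f$ with
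\[
 \E fF\ge\tfrac18\|F\|_{2k},\qquad \|f\|_\infty\le\Big(\frac{5\|F\|_\infty}{4\|F\|_{2k}}\Big)^{2k}.
\]
\end{lemma}

\begin{proof}
Normalize so that $\|F\|_{2k}=4$. The moments $m_j=\E F^j$ are all nonnegative, because $F^j$ is positive definite. Also $m_j\le4^j$ for $j\le2k$, with equality for $j=2k$. Put
\[
 u_j=\binom{2k}{j}m_j,\qquad U=\sum_{j=0}^{2k}u_j=\E(1+F)^{2k},\qquad f=\frac{(1+F)^{2k}}{U}.
\]
Then $f$ is a positive definite density. We have $\sum_{j\le k}u_j\le2^{2k}4^k=u_{2k}$, and hence $\sum_{j>k}u_j\ge U/2$. Since $\binom{2k}{j-1}\ge\binom{2k}{j}$ for $j>k$,
\[
 \E fF=\frac1U\sum_{j=1}^{2k+1}\binom{2k}{j-1}m_j\ge\frac1U\sum_{j=k+1}^{2k}u_j\ge\frac12 .
\]
The bound for $\|f\|_\infty$ follows from $U\ge4^{2k}$ and $1+\|F\|_\infty\le\frac54\|F\|_\infty$.
\end{proof}

\begin{proposition}\label{p:maj}
Let $k\ge1$, $0<\beta\le1$, $\Lambda\subseteq\Gamma$ and $b:\Lambda\to[\beta,1]$. Suppose that $\sum wb\le T_k(w)^{1/2k}$ for every weight $w$ supported on $\Lambda$. Then there is a positive definite density $f$ with $\|f\|_\infty\le(3/\beta)^{2k}$ and $\F f\ge b/16$ on $\Lambda$.
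\end{proposition}

\begin{proof}
If $\Lambda$ is empty, take $f=1$. Otherwise let $\mathcal P$ be the set of positive definite densities bounded by $(3/\beta)^{2k}$, and let $\mathcal W$ be the set of weights on $\Lambda$ with $\sum wb=1$. Both sets are nonempty, compact and convex.

Take $w\in\mathcal W$ and put $F=\Re F_w$. Its Fourier coefficients are $(w(\gamma)+w(-\gamma))/2\ge w(\gamma)/2$. Therefore
\[
 \|F\|_{2k}\ge\tfrac12T_k(w)^{1/2k}\ge\tfrac12,\qquad \|F\|_\infty\le\sum w\le1/\beta .
\]
Lemma \ref{l:test} gives $f\in\mathcal P$ with $\sum w\F f=\E fF\ge1/16$. By the minimax theorem, a single $f\in\mathcal P$ has this property for all $w\in\mathcal W$. It remains to take $w$ concentrated at one point.
\end{proof}

We pass from functions to sets by random rounding.

\begin{lemma}\label{l:round}
Let $m$ be a positive integer and $f$ a density with $f\le N/m$. There is a set $A$ with $|A|=m$ and $\{f=N/m\}\subseteq A\subseteq\{f>0\}$ such that $|\F\mu_A-\F f|\le C\sqrt{(\log N)/m}$ on $\Gamma$.
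\end{lemma}

\begin{proof}
Put $p=mf/N$. Then $\sum_xp(x)=m$, so $|\{p=1\}|\le m\le|\{p>0\}|$. If $m<\log N$, any set of size $m$ between these two sets will do. Otherwise select each $x$ independently with probability $p(x)$. By Bernstein's inequality and a union bound, some outcome $A'$ satisfies
\[
 \Big|\sum_x(1_{A'}(x)-p(x))\overline{\gamma(x)}\Big|\le C\sqrt{m\log N}\qquad\text{for all }\gamma\in\Gamma .
\]
The case $\gamma=0$ shows that we can reach size $m$ by adding or deleting at most $C\sqrt{m\log N}$ points with $0<p(x)<1$. This at most doubles the bound.
\end{proof}

\section{Proof of Theorem \ref{t:main}.}\label{s:main}

We split the large values of $a$ into ranges and apply Proposition \ref{p:maj} with a different $k$ in each range. The resulting functions are positive definite, so they can be added without cancellation. The small values are then supplied by the correction procedure of \cite{KKL}, which we need in the following form.

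\begin{lemma}\label{l:corr}
Let $g$ be a real function on $G$ and $b$ an even weight. Suppose that
\[
 \sum_{\gamma:\ |\F g(\gamma)|<b(\gamma)}b(\gamma)^2\le2^{-16}.
\]
Then there is a real function $h$ with $\|h\|_\infty\le1/2$ and $|\F g+\F h|\ge b/2$ on $\Gamma$.
\end{lemma}

\begin{proof}
Put $\tau_i=1/2+2^{-i-1}$. Starting from $g_0=g$, we construct real functions $g_i$ with $\|g_{i+1}-g_i\|_\infty\le2^{-i-2}$ such that, in the notation
\[
 B_i=\{\gamma:\ |\F g_i(\gamma)|<\tau_ib(\gamma)\},\qquad s_i^2=\sum_{\gamma\in B_i}b(\gamma)^2,
\]
we have $s_i\le2^{-8}4^{-i}$. For $i=0$ this is the hypothesis.

Suppose that $g_i$ is given. The set $B_i$ is symmetric. Choose an independent random sign $\sigma_\gamma=\sigma_{-\gamma}$ for each set $\{\gamma,-\gamma\}\subseteq B_i$, and consider the real function
\[
 P=2\sum_{\gamma\in B_i}\sigma_\gamma b(\gamma)\gamma .
\]
At each point, $P$ is a Rademacher sum of variance at most $8s_i^2$, so its fourth moment is at most $192s_i^4$. Fix signs with $\|P\|_4^2\le14s_i^2$.

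Let $P-R$ be the truncation of $P$ to $[-u,u]$, where $u=2^{-i-2}$, and put $g_{i+1}=g_i+P-R$. We have $|R|=(|P|-u)_+\le P^2/(4u)$, whence $\|R\|_2\le14\cdot2^is_i^2$.

On $B_i$ we have $|\F g_i+\F P|\ge2b-b\ge\tau_ib$. Outside $B_i$ we have $|\F g_i+\F P|=|\F g_i|\ge\tau_ib$. So every $\gamma\in B_{i+1}$ satisfies $|\F R(\gamma)|>2^{-i-2}b(\gamma)$. By Parseval's identity,
\[
 s_{i+1}\le2^{i+2}\|R\|_2\le56\cdot4^is_i^2\le2^{-8}4^{-i-1}.
\]
This completes the induction. Since $\Gamma$ is finite and $b>0$ on $B_i$, some $B_i$ is empty. Take $h=g_i-g$.
\end{proof}

Theorem \ref{t:main} follows from Lemma \ref{l:round} and the next statement.

\begin{proposition}\label{p:main}
Let $0<\delta\le1/e$ and $t\ge1$, and let $a$ be $\delta$-admissible. There is a density $f\le\delta^{-14t}$ with $|\F f|\ge2^{-12}a\max\{a^{1/t},\delta^{1/2}\}$ on $\Gamma$.
\end{proposition}

\begin{proof}
The function $(a(\gamma)+a(-\gamma))/2$ is $\delta$-admissible and is at least $a(\gamma)/2$. It is therefore enough to treat even $a$ and obtain the constant $2^{-10}$. Put
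\[
 L=\log(1/\delta)\ge1,\qquad H=\delta^{-14t},\qquad b=2^{-8}a\max\{a^{1/t},\delta^{1/2}\},
\]
and choose the integer $J\ge0$ with $2^J\le L<2^{J+1}$. For $0\le j\le J$ let
\[
 \Lambda_j=\{\gamma:\ a(\gamma)\ge e^{-2^jt}\},\qquad k_j=\lceil2L/2^j\rceil\le3L/2^j .
\]
By \eqref{adm}, Proposition \ref{p:maj} applies to the function $\delta^{1/2k_j}a$ on $\Lambda_j$, with $k=k_j$ and $\beta=\delta^{1/2k_j}e^{-2^jt}$. Note that $\delta^{1/2k_j}\ge e^{-2^j/4}$. We obtain a positive definite density $f_j$ such that
\[
 \F f_j\ge\tfrac1{16}e^{-2^j/4}a\ \text{ on }\Lambda_j,\qquad
 \log\|f_j\|_\infty\le L+2k_j(\log3+2^jt)\le14tL .
\]
Put $g=\sum_{j=0}^J2^{-j-2}f_j$. Then $0\le g\le H/2$ and $\E g\le1/2$.

We claim that $\F g\ge b$ on $\Lambda_J$. Given $\gamma\in\Lambda_J$, take the least $j$ with $\gamma\in\Lambda_j$. All the $f_i$ are positive definite, so
\[
 \F g(\gamma)\ge2^{-6}\,2^{-j}e^{-2^j/4}a(\gamma).
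\]
If $j=0$, this is at least $2^{-7}a(\gamma)\ge b(\gamma)$. If $j\ge1$, the inequality $e^{u/4}\ge u/2$ shows that it is at least $2^{-7}e^{-2^{j-1}}a(\gamma)$. Here $a(\gamma)^{1/t}<e^{-2^{j-1}}$ by the minimality of $j$, and $\delta^{1/2}\le e^{-2^{j-1}}$ because $2^j\le L$. The claim follows.

Outside $\Lambda_J$ we have $a^{1/t}<e^{-2^J}\le\delta^{1/2}$, so there $b=2^{-8}\delta^{1/2}a$. Inequality \eqref{adm} with $k=1$ and $w=a$ gives $\sum a^2\le1/\delta$. Thus the hypothesis of Lemma \ref{l:corr} holds. Take $h$ from that lemma and put
\[
 f=\tfrac12(g+h+\kappa),\qquad \kappa=2-\E(g+h)\in[1,\tfrac52].
\]
Then $f$ is a density and $f\le(H/2+3)/2\le H$. Finally, $\F f(0)=1$ and $|\F f(\gamma)|\ge b(\gamma)/4$ for $\gamma\ne0$.
\end{proof}

\section{Proof of Theorem \ref{t:sets}.}\label{s:sets}

We first show that the energies of small subsets control those of all weights, with only a constant loss.

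\begin{lemma}\label{l:weights}
There are absolute constants $C_0$ and $0<c_0\le1$ with the following property. Let $k\ge1$, $0<\theta\le1$ and $\Lambda\subseteq\Gamma$. If $T_k(B)\ge(\theta|B|)^{2k}$ for all $B\subseteq\Lambda$ with $|B|\le C_0k\theta^{-2}$, then $T_k(w)^{1/2k}\ge c_0\theta\sum w$ for every weight $w$ supported on $\Lambda$.
\end{lemma}

\begin{proof}
Assume that $\sum w=1$. Let $K\ge2$ be a large absolute constant, $M=\lceil Kk\theta^{-2}\rceil$ and $C_0=8K$. The set $\Lambda'=\{w>1/M\}$ has fewer than $M$ elements. If it carries at least half of the weight, then \eqref{diag} and monotonicity give
\[
 T_k(w)^{1/2k}\ge\tfrac12\sqrt{k/(2eM)}\ge\theta/(4\sqrt{eK}),
\]
as required.

Otherwise put $p=Mw1_{\Lambda\setminus\Lambda'}$. Then $0\le p\le1$ and $s=\sum p\in[M/2,M]$. Let $B$ contain each $\gamma$ independently with probability $p(\gamma)$. Since $\E_B|B|^2\le s(s+1)\le2Ms$,
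\[
 \E_B\,|B|1_{|B|\le4M}\ge s-\frac{\E_B|B|^2}{4M}\ge\frac M4 .
\]
The hypothesis therefore gives $\E_B\|F_B\|_{2k}\ge\theta M/4$.

For fixed $x$, the difference $F_B(x)-F_p(x)$ is a sum of independent centred variables of modulus at most $1$ and total variance at most $M$. The moment form of Bernstein's inequality yields
\[
 \E_B\|F_B-F_p\|_{2k}\le\big(\E_x\E_B|F_B(x)-F_p(x)|^{2k}\big)^{1/2k}\le C(\sqrt{kM}+k)\le\frac{2C\theta M}{\sqrt K}.
\]
For large $K$ this is at most $\theta M/8$. Hence $M\|F_w\|_{2k}\ge\|F_p\|_{2k}\ge\theta M/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sets}]
Take $c=c_0/32$. Lemma \ref{l:weights} allows us to apply Proposition \ref{p:maj} with $b=\beta=c_0\theta$. We get a density $f$ with $f\le(3/(c_0\theta))^{2k}\le N/m$ and $\F f\ge2c\theta$ on $\Lambda$.

Consider the bilinear function
\[
 \E\,g\Re F_w=\sum_\gamma w(\gamma)\Re\F g(\gamma),
\]
to be maximized over densities $g\le N/m$ and minimized over weights $w$ on $\Lambda$ with $\sum w=1$. Let $(g,w)$ be a saddle point. The function $f$ shows that its value is at least $2c\theta$, so $\Re\F g\ge2c\theta$ on $\Lambda$.

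The density $g$ maximizes $\E\,g\Re F_w$ subject to $0\le g\le N/m$. Hence there is a number $u$ such that $g=N/m$ on $\{\Re F_w>u\}$ and $g=0$ on $\{\Re F_w<u\}$. Lemma \ref{l:round}, applied to $g$, therefore produces a niveau set over $\Lambda$. By the lower bound on $m$, the rounding error is at most $c\theta$.
\end{proof}

\section{An example: proof of Theorem \ref{t:sharp}.}\label{s:sharp}

Put $L=\log(1/\delta)$, $n=\log N=(2t+1)L$, $\ell=\log(1/\eps)\ge2t$, and
\[
 k_0=\frac{tL}{\ell},\qquad M=\Big\lfloor\frac{k_0\,\eps^{-2-1/t}}{2e}\Big\rfloor .
\]
For large $N$ we have $1\le k_0\le\min\{L,M\}$ and
\begin{equation}\label{rate}
 n/M\le12e\,\ell\,\eps^{2+1/t}.
\end{equation}

First we check that $\eps1_\Lambda$ is $\delta$-admissible for \emph{every} set $\Lambda$ with $|\Lambda|\le M$. By monotonicity and homogeneity, it suffices to test weights $w$ on $\Lambda$ with $\sum w=1$. Since $F_w(0)=1$, we have $T_k(w)\ge1/N$. For $k\ge k_0$ this gives
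\[
 (\delta^{-1}T_k(w))^{1/2k}\ge e^{-tL/k}\ge\eps .
\]
For $k<k_0$ we use \eqref{diag}. The function $ke^{L/k}$ decreases on $(0,L]$, so
\[
 (\delta^{-1}T_k(w))^{1/k}\ge\frac{ke^{L/k}}{2eM}\ge\frac{k_0\,\eps^{-1/t}}{2eM}\ge\eps^2 .
\]

Now we choose $\Lambda$ at random. Let $r=\lceil M/n\rceil$; this is bounded in terms of $t$ and $\eps$. Let $\mathbf x=(x_1,\dots,x_r)\in G^r$ be a dissociated tuple, and put $S_{\mathbf x}(\gamma)=\sum_i\gamma(x_i)$. We follow the usual proof of Rudin's inequality. For $|y|\le1$ and real $\lambda$ one has $e^{\lambda y}\le\cosh\lambda+y\sinh\lambda$. Multiplying and using dissociativity, we get
\[
 \E_\gamma\exp(\lambda\Re S_{\mathbf x}(\gamma))\le(\cosh\lambda)^r\le e^{\lambda^2r/2},
\]
where $\gamma$ is uniform on $\Gamma$. Averaging over a centred Gaussian $\lambda$ of variance $1/(2r)$ gives $\E_\gamma\exp((\Re S_{\mathbf x})^2/4r)\le\sqrt2$. The same holds for $\Im S_{\mathbf x}$. By Cauchy--Schwarz, $\E_\gamma\exp(|S_{\mathbf x}|^2/8r)\le\sqrt2$.

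Let $\gamma_1,\dots,\gamma_M$ be independent and uniform. By Markov's inequality,
\[
 \mathbb P\Big(\sum_j|S_{\mathbf x}(\gamma_j)|^2>8r(M+rn)\Big)\le2^{M/2}e^{-M}N^{-r}<N^{-r}.
\]
So we can fix $\Lambda=\{\gamma_1,\dots,\gamma_M\}$ such that every dissociated tuple $\mathbf x$ satisfies
\[
 \frac1M\sum_j\Big|\frac{S_{\mathbf x}(\gamma_j)}r\Big|^2\le\frac8r+\frac{8n}M\le\frac{16n}M .
\]

Let $|A|\ge\delta^tN\ge\sqrt N$, and take $\mathbf x$ uniformly from $A^r$. Each nontrivial relation holds with probability at most $1/|A|$. Hence $\mathbf x$ fails to be dissociated with probability at most $3^r/\sqrt N$. By Jensen's inequality, for large $N$,
\[
 \frac1M\sum_j|\F\mu_A(\gamma_j)|^2\le\E_{\mathbf x}\frac1M\sum_j\Big|\frac{S_{\mathbf x}(\gamma_j)}r\Big|^2\le\frac{16n}M+\frac{3^r}{\sqrt N}\le\frac{17n}M .
\]
Together with \eqref{rate}, this proves the theorem. \qed

\section{Some applications.}\label{s:app}

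Call $\Lambda\subseteq\Gamma$ \emph{$(\eps,\delta)$-spectral} if some density $f\le1/\delta$ has $|\F f|\ge\eps$ on $\Lambda$. If $|A|\ge\delta N$, then every subset of $\Spec_\eps(A)$ is $(\eps,\delta)$-spectral. Conversely, if $\delta N\ge C\eps^{-2}\log N$, then by Lemma \ref{l:round} every $(\eps,\delta)$-spectral set lies in $\Spec_{\eps/2}(A)$ for some $A$ of size $\lfloor\delta N\rfloor$.

We begin with the converse to Chang's theorem. Let $d_k(\Lambda)$ be the largest size of a subset of $\Lambda$ with no relation $\pm\gamma_1\pm\dots\pm\gamma_j=0$ between $j$ distinct elements, $1\le j\le2k$. Part (i) below is a form of Shkredov's refinement \cite{Sh} of Theorem \ref{t:Chang}. The count of relations in a random sample in part (ii) follows an idea from \cite{BK,Bloom}.

\begin{corollary}
Let $k\ge1$ be an integer and $K\ge1$.

{\rm(i)} If $\Lambda$ is $(\eps,e^{-k})$-spectral, then $d_k(\Lambda)\le2ek\eps^{-2}$.

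{\rm(ii)} If $d_k(\Lambda)\le Kk$, then $\Lambda$ is $(c/K,(c/K)^{4k})$-spectral.
\end{corollary}

\begin{proof}
(i) Let $\gamma_1,\dots,\gamma_d\in\Lambda$ have no short relations, and let $f$ be the given density. Choose unimodular $\sigma_i$ so that $y_i=\Re(\sigma_i\gamma_i)$ satisfies $\E fy_i\ge\eps$. Given a uniform $x\in G$, let $\xi_i$ be independent signs with means $y_i(x)$. Any product of between $1$ and $2k$ distinct $\xi_i$ has mean zero. Thus $\E(\sum y_i)^{2k}\le\E(\sum\xi_i)^{2k}\le(2kd)^k$. H\"older's inequality gives $\eps d\le\sqrt{2ekd}$.

(ii) Let $w$ be a weight on $\Lambda$ with $\sum w=1$, and take $M=\lfloor Kk\rfloor+2k$ independent samples from it. Any $\lfloor Kk\rfloor+1$ of them contain a relation of length at most $2k$, where a repetition counts as a relation of length two. Remove such relations one after another until at least $2k$ samples have been used. Their sum is a relation of some length $j\in[2k,4k)$.

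Put $F=2\Re F_w$. The expected number of sign patterns giving a relation on $j$ specified samples is $\E F^j$. Hence
\[
 1\le\sum_{j=2k}^{4k}\binom Mj\E F^j\le\sum_{j=2k}^{4k}\Big(\frac{eM\|F\|_{4k}}{2k}\Big)^j .
\]
This forces $\|F\|_{4k}\ge k/(eM)\ge1/(3eK)$, and so $T_{2k}(w)^{1/4k}\ge1/(6eK)$. Apply Proposition \ref{p:maj} with $2k$ in place of $k$.
\end{proof}

The next corollary says that being spectral is a local property. For $t=\log(1/\eps)$, only subsets of the size appearing in Chang's theorem have to be examined.

\begin{corollary}
Let $0<\eps,\delta\le1/e$, $t\ge1$ and $\eps\ge\delta^t$. Suppose that every subset of $\Lambda$ of size at most
\[
 Ct\,\eps^{-2-1/t}\,\frac{\log(1/\delta)}{\log(1/\eps)}
\]
is $(\eps,\delta)$-spectral. Then $\Lambda$ is $(c\eps^{1+1/(2t)},\delta^{Ct})$-spectral.
\end{corollary}

\begin{proof}
Put $v=t\log(1/\delta)/\log(1/\eps)\ge1$, $k=\lceil v\rceil\le2v$ and $\theta=\eps^{1+1/(2t)}\le\eps\delta^{1/2k}$. By Lemma \ref{l:nec}, the hypothesis of Lemma \ref{l:weights} holds. Apply Proposition \ref{p:maj} with $b=\beta=c_0\theta$, and note that $(3/(c_0\theta))^{2k}\le\delta^{-Ct}$.
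\end{proof}

The property can also be transported between groups.

\begin{corollary}
Let $\Lambda$ be $(\eps,\delta)$-spectral, and let $\varphi$ be a Freiman homomorphism of order $k$ from $\Lambda$ to the dual of any finite abelian group. Then $\varphi(\Lambda)$ is $(\theta/16,(\theta/3)^{2k})$-spectral, where $\theta=\eps\delta^{1/2k}$.
\end{corollary}

\begin{proof}
Any weight $w'$ on $\varphi(\Lambda)$ is the image of a weight $w$ on $\Lambda$. Since $\varphi$ preserves the equations counted by $T_k$, Lemma \ref{l:nec} gives $T_k(w')\ge T_k(w)\ge(\theta\sum w')^{2k}$. Apply Proposition \ref{p:maj}.
\end{proof}

Finally, Lemma \ref{l:nec} and Proposition \ref{p:main} turn a random construction that works on average at each frequency into one function that works at all frequencies. We give two instances. The random density in the second comes from the sampling method of Croot and Sisask \cite{CS}, in the form used by Fei \cite{Fei}.

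\begin{corollary}
Let $0<\delta\le1/e$ and $t\ge1$, and let $\Lambda$ be $(\eps,\delta)$-spectral.

{\rm(i)} If $\Lambda'$ is $(\eps',\delta')$-spectral, then the whole sumset $\Lambda+\Lambda'$ is $(c(\eps\eps')^{1+1/t},(\delta\delta')^{14t})$-spectral.

{\rm(ii)} For every positive integer $K\le\eps^{-2}$, the set $\Lambda$ is $(c_t(\sqrt K\eps)^{1+1/t},\delta^{42tK})$-spectral, where $c_t>0$ depends only on $t$.
\end{corollary}

\begin{proof}
Let $f$ and $f'$ be the given densities.

(i) Let $X,Y$ be independent with densities $f,f'$, and let $Z=X+Y$. The conditional density of $X$ given $Z=z$ is $f_z(x)=f(x)f'(z-x)/h(z)$, where $h$ is the density of $Z$. Thus $\E\|f_Z\|_\infty\le1/(\delta\delta')$. For $\gamma\in\Lambda$ and $\gamma'\in\Lambda'$,
\[
 \E|\F f_Z(\gamma+\gamma')|\ge\big|\E\,\gamma(X)\gamma'(X)\overline{\gamma'(Z)}\big|=|\F f(\gamma)|\,|\F{f'}(\gamma')|\ge\eps\eps' .
\]
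Apply Lemma \ref{l:nec} and Proposition \ref{p:main}.

(ii) Let $X$ be uniform and let $Y_1,\dots,Y_K$ have density $f$, all independent. Put $Z=(X+Y_1,\dots,X+Y_K)$. The conditional density of $X$ is $f_z(x)=\prod_if(z_i-x)/h(z)$, where $h$ is the density of $Z$. So $\E\|f_Z\|_\infty\le\delta^{-K}$.

Fix $\gamma\in\Lambda$, and put $\rho=|\F f(\gamma)|$, $V=\E(\gamma(X)\mid Z)$, $S=\sum_i\gamma(Y_i)$ and $q=3t+1$. The product $\gamma(X)S$ is a function of $Z$, and $|V|\le1$. By the inequalities of H\"older and Hoeffding,
\[
 K\rho=|\E S|=|\E\,\overline V\gamma(X)S|\le(\E|V|)^{1-1/q}\big(K\rho+C\sqrt{qK}\big).
\]
Since $\rho\ge\eps$ and $\sqrt K\eps\le1$, it follows that
\[
 \E|\F f_Z(\gamma)|=\E|V|\ge\Big(\frac{\sqrt K\eps}{1+C\sqrt q}\Big)^{1+1/(3t)} .
\]
Apply Lemma \ref{l:nec}, then Proposition \ref{p:main} with $3t$ in place of $t$, and use $(1+1/(3t))^2\le1+1/t$.
\end{proof}

\begin{thebibliography}{99}

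\bibitem{BK} \emph{Bateman M., Katz N.\,H.} New bounds on cap sets // J. Amer. Math. Soc. \textbf{25} (2012), 585--613.

\bibitem{Bloom} \emph{Bloom T.\,F.} A quantitative improvement for Roth's theorem on arithmetic progressions // J. London Math. Soc. \textbf{93} (2016), 643--663; arXiv:1405.5800.

\bibitem{CF} \emph{Carenini G., Franchi L.} A strengthening of Chang's lemma // arXiv:2605.07916.

\bibitem{Chang} \emph{Chang M.-C.} A polynomial bound in Freiman's theorem // Duke Math. J. \textbf{113} (2002), 399--419.

\bibitem{CS} \emph{Croot E., Sisask O.} A probabilistic technique for finding almost-periods of convolutions // Geom. Funct. Anal. \textbf{20} (2010), 1367--1396.

\bibitem{Fei} \emph{Fei Y.} Improved almost-periodicity bounds and the Bogolyubov--Ruzsa lemma // arXiv:2611.38354.

\bibitem{FV} \emph{Fournier J.\,J.\,F., Vrecko D.} Minimal Fourier majorants in $L^p$ // arXiv:2112.13799.

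\bibitem{Green} \emph{Green B.} Some constructions in the inverse spectral theory of cyclic groups // Combin. Probab. Comput. \textbf{12} (2003), 127--138.

\bibitem{HL} \emph{Hardy G.\,H., Littlewood J.\,E.} Notes on the theory of series XIX: a problem concerning majorants of Fourier series // Quart. J. Math. \textbf{6} (1935), 304--315.

\bibitem{KKL} \emph{de Leeuw K., Kahane J.-P., Katznelson Y.} Sur les coefficients de Fourier des fonctions continues // C. R. Acad. Sci. Paris S\'er. A--B \textbf{285} (1977), A1001--A1003.

\bibitem{Naz} \emph{Nazarov F.\,L.} The Bang solution of the coefficient problem // St. Petersburg Math. J. \textbf{9} (1998), 407--419.

\bibitem{Ruzsa} \emph{Ruzsa I.\,Z.} Arithmetic progressions in sumsets // Acta Arith. \textbf{60} (1991), 191--202.

\bibitem{Sh} \emph{Shkredov I.\,D.} On sets of large trigonometric sums // Izv. Math. \textbf{72} (2008), 149--168.

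\bibitem{ShEx} \emph{Shkredov I.\,D.} Some examples of sets of large exponential sums // arXiv:math/0610554.

\end{thebibliography}
\end{document}
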